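\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{When do the continuum-fitting and the iron line methods give the same Kerr spin? A sharp criterion for black holes with a mass function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuum-fitting method is mainly sensitive to the radiative efficiency of a thin disk, and the iron line method to the red edge of the line. Each quantity can be converted into a Kerr spin. Numerical work on the Bardeen metric suggested that the two spins nearly coincide whenever the background is the Kerr metric with $M$ replaced by a function $m(r)$. Here I compare them analytically, for general non-decreasing concave $m(r)$, any non-extremal spin, and any inclination. Let $j=rm'/m$ and $n=-d\ln[j/(1-j)]/d\ln r$, evaluated at the inner edge of the disk. If the two spins agree, then either the metric is Kerr outside the inner edge, or $(1+j)/(2-j)\le n\le2$. Outside this window the sign of the discrepancy is fixed, and for small $j$ the window is optimal. Every non-extremal Bardeen or Hayward black hole lies above it, so its line spin is strictly the larger one. I also construct non-Kerr black holes with exactly equal spins, and non-rotating ones whose two spins are arbitrarily close to $0$ and $1$. The results concern the efficiency and the line edge, not the minima of a particular $\chi^2$.
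\end{abstract}

\section{Introduction}

The spin $a_*=J/M^2$ of an accreting black hole (BH) is usually obtained from the thermal spectrum of its disk~\cite{zhang} or from the broadened K$\alpha$ iron line~\cite{fabian}. Both techniques assume the Kerr metric, and in each of them a deformation of the metric can be mistaken for a change of spin. It is therefore important to know what is learned when the two agree.

Bambi~\cite{bambi} studied this question with $\chi^2$ fits to simulated spectra, for two metrics at an inclination of $45^\circ$. For Bardeen BHs both methods overestimated the spin and differed by at most about $0.06$. For Johannsen--Psaltis BHs they differed by as much as about $0.25$. He suggested that the agreement in the first case comes from the form of the metric, which is that of Kerr with a mass function $m(r)$.

Later work has also dealt with specific backgrounds. Johannsen~\cite{johannsen} found almost identical lines, at low and moderate spin, in metrics with the same innermost stable circular orbit (ISCO). It has been argued that the two methods should agree simply because both place the inner edge there~\cite{paradigm}. Joint fits now constrain single deformation parameters with real data~\cite{gx,grs}. Very recently, Danielsson and Giri~\cite{shell} found that the two fitted spins of a black shell differ by at most about $0.006$. To my knowledge, there is no criterion that says which geometries can give equal spins.

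Which mass functions allow agreement, and which forbid it? I answer this for the two quantities that Ref.~\cite{bambi} identifies as carrying the spin information: the radiative efficiency and the low-energy end of the line. Light bending is treated exactly, through comparison inequalities for photon trajectories.

Sections~2 and 3 define the two spins and develop the tools. The criterion is proved in Section~4. Section~5 discusses the size of the discrepancy and the optimality of the criterion, and Section~6 concludes. Units are such that $G_{\rm N}$ and the speed of light equal $1$.

\section{Continuum-fitting method}

Consider the G\"urses--G\"ursey metric~\cite{gg,bm}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2 ,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2m(r)r+a^2$. A thin prograde disk extends outward from the ISCO. I call $\mathcal C$ the class of BHs with the following properties.
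\begin{itemize}
\item[(A1)] $a\ge0$, and the largest root $r_+>0$ of $\Delta$ is simple.
\item[(A2)] For $r\ge r_+$, $m$ is $C^2$ with $m'\ge0$ and $m''\le0$, and $m\to M$ at infinity.
\item[(A3)] The angular velocity $\Omega$ of the disk does not increase outward.
\end{itemize}
In general relativity, (A2) says that the equatorial density $m'/4\pi r^2$ and tangential pressure $-m''/8\pi r$ are non-negative. Condition (A3) says that the Novikov--Thorne flux~\cite{pt} is non-negative. The true spin parameter is $a_*=a/M$.

Define
\begin{equation}
u=\frac mr,\qquad \alpha=\frac ar,\qquad N^2=1-2u+\alpha^2,\qquad x^2=u-m'=-ru' .
\end{equation}
Since $r(N^2)'=2(x^2-\alpha^2)$, we have $x>\alpha$ at $r_+$. Since $(rx^2)'=-rm''\ge0$, the product $rx$ increases outward. Hence $\alpha/x$ does not increase, $N$ increases, and $u$ decreases. Moreover $0<N^2<1-u$, so outside the horizon
\begin{equation}
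0\le\alpha<x\le\sqrt u<1 .
\end{equation}

On a circular geodesic, $\dot t^{-2}=1-(r^2+a^2)\Omega^2-2u(1-a\Omega)^2$ is stationary in $r$ at fixed $\Omega$. In terms of
\begin{equation}
v=\frac{x-\alpha}{N},\qquad \gamma=\frac1{\sqrt{1-v^2}},\qquad y=\frac N\gamma,\qquad h=\gamma x=\gamma(\alpha+Nv),
\end{equation}
the solution and its specific energy $E$ are
\begin{equation}\label{orbit}
r\Omega=\frac{x}{1+\alpha x},\qquad \dot t=\frac{1+\alpha x}{y},\qquad E=\gamma(N+\alpha v)=y+vh .
\end{equation}
Here $v$ is the orbital speed in Carter's frame. The definitions imply
\begin{equation}\label{ident}
E^2-h^2=1-2u,\qquad y^2+3x^2-2\alpha x=1-2m' .
\end{equation}
Let $k=d\ln(r^2x^2)/d\ln r=1-rm''/x^2$, so that $k\ge1$. Differentiation gives
\begin{gather}
rv'=\frac{x(k-4v^2)}{2N}-v(1-v^2),\qquad
rE'=\frac{\gamma^3x^2}{2N}(k-4v^2),\label{deriv}\\
r(y^2)'=x(x-\alpha)(4-k).
\end{gather}
As $1/\Omega=a+r/x$, condition (A3) is equivalent to $k\le4$. Thus $y$ does not decrease outward in the disk.

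The function $v$ diverges at $r_+$ and vanishes at infinity. The energy diverges at the outermost radius with $v=1$, and $E'>0$ at large $r$. So $E'$ has an outermost zero $r_{\rm in}$, the ISCO, where
\begin{equation}\label{isco}
4v^2=k,\qquad \tfrac12\le v<1 .
\end{equation}
In Kerr $k=1$, and the ISCO has
\begin{equation}\label{kerr}
\begin{gathered}
v=\tfrac12,\qquad x=\sqrt u,\qquad E=\sqrt{1-2u/3},\qquad h^2=2(1-E^2),\\
y=E-x/\sqrt3,\qquad N=2y/\sqrt3,\qquad \alpha=x-y/\sqrt3 .
\end{gathered}
\end{equation}
As the Kerr spin $\alpha/u$ grows from $0$ to $1$, $u$ grows strictly from $1/6$ to $1$~\cite{bpt}. Then $x$ and $\alpha$ increase, $E$ decreases to $1/\sqrt3$, and $y$ decreases from $1/\sqrt2$ to $0$.

To first approximation, continuum fitting measures the efficiency $\eta=1-E(r_{\rm in})$~\cite{kong}. I define the \emph{continuum spin} $a_{\rm c}$ as the Kerr spin with the same $\eta$. If $E(r_{\rm in})\le1/\sqrt3$, I set $a_{\rm c}=1$.

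\section{K$\alpha$ iron line}

Fix an inclination $0\le i<\pi/2$. A photon is \emph{direct} if it reaches infinity without returning to the equatorial plane. Let $w$ be the ratio of its observed to its emitted energy. The red edge $w_{\min}$ is the infimum of $w$ over the direct photons from the disk that arrive at inclination $i$. It does not depend on the emissivity, provided that this is positive. The \emph{line spin} $a_{\rm Fe}$ is the Kerr spin with the same red edge at the same $i$.

Consider one ring of the disk, and use its radius as the unit of length. Put $U=1/r$ and
\[
D(U)=\Delta/r^2=1-2mU+\alpha^2U^2,\qquad 0\le U\le1,
\]
where $\alpha,u,x,y,N$ now denote the values on the ring. For a photon of unit energy and axial angular momentum $\lambda$, Eq.~\eqref{orbit} gives
\begin{equation}\label{w}
w=\frac{y}{1+x\ell},\qquad \ell=\alpha-\lambda .
\end{equation}
We need the supremum $\ell^*$ of $\ell$ over the direct photons from the ring to the observer.

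The geodesic equations separate as in Kerr~\cite{carter}, and photons leaving the plane have Carter constant $Q>0$. For $\lambda\le0$ there are unique $b>\alpha$ and $0\le S<1$ such that $\lambda=-bS$ and $Q=(b^2-\alpha^2)C^2$, with $C=\sqrt{1-S^2}$. Write
\begin{equation}
c=b^2-\alpha^2,\qquad p=\alpha^2C^2,\qquad B=b+\alpha S .
\end{equation}
Then $B^2=Q+\ell^2$ and $\ell=\alpha+bS=\alpha C^2+SB$. In Mino time $\tau$,
\begin{align}
\left(\frac{dU}{d\tau}\right)^2=R(U)&=(1+\alpha\ell U^2)^2-B^2U^2D \nonumber\\
&=(1-cU^2)(1+pU^2)+2mB^2U^3,\label{R}\\
\left(\frac{d\cos\theta}{d\tau}\right)^2&=(C^2-\cos^2\theta)(c+\alpha^2\cos^2\theta).
\end{align}
A photon emitted outward therefore arrives with $\cos\theta=C\sin\psi$, where the phase $\psi$ is given by
\begin{equation}\label{psi}
\int_0^\psi\frac{d\xi}{\sqrt{c+p\sin^2\xi}}=\int_0^1\frac{dU}{\sqrt{R(U)}} .
\end{equation}
It is direct if $\psi<\pi$. Call the pair $(S,b)$ \emph{admissible} if
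\begin{equation}
S\le\sin i,\qquad R\ge0\ \text{on }[0,1],\qquad \psi\le\pi-\arcsin\frac{\cos i}{C} .
\end{equation}
Since $\ell\le B$, the condition $R\ge0$ gives $BU(\sqrt D-\alpha U)\le1$. Taking $U$ small bounds $B$, uniformly in $i$.

\medskip\noindent\textbf{Lemma 1.} \emph{$\ell^*$ is the supremum of $\alpha+bS$ over admissible pairs. All pairs with $S\le\sin i$ and $0<c\le1$ are admissible, so the supremum may be restricted to $c\ge1$.}

\smallskip\noindent\emph{Proof.} For $c\le1$, drop the mass term in \eqref{R} and substitute $\sqrt c\,U=\sin\xi$ in \eqref{psi}. This gives $\psi\le\pi/2$, which proves the second statement.

A direct photon with $\lambda\le0$ that reaches the observer has a total phase $\psi_{\rm tot}<\pi$ with $C\sin\psi_{\rm tot}=\cos i$. Whether it starts outward or inward, $\psi\le\psi_{\rm tot}$. So its pair is admissible.

Conversely, take an admissible pair and vary $Q$ at fixed $\lambda$. If $\psi\ge\pi/2$, then $C\sin\psi\ge\cos i$. Lowering $Q$ increases $R$, so the travel time $\tau$ stays bounded. As $Q\to0$ the motion tends to the equatorial one, and $C\sin\psi\to0$. The first $Q$ at which $C\sin\psi=\cos i$ gives a direct photon with the required $\lambda$.

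If $\psi<\pi/2$, raise $Q$, which does not decrease $C$. At the largest $Q$ with $R\ge0$ there are two possibilities. Either $R$ has a multiple zero in $(0,1)$ and $\psi=\infty$, or $R(1)=0$. In the second case $(c-1)(1+p)=2uB^2>0$. Using $mU\le u$ and $p<1$, we obtain for $U<1$
\[
R\le(1-U^2)(1+cpU^2)<(1-U^2)(c+pU^2),
\]
so $\psi>\pi/2$. In both cases $\psi$ passes through $\pi/2$, and the previous argument applies there. Photons with $\lambda>0$ have smaller $\ell$ and play no role. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Take two rings, possibly in different spacetimes, with data $(\alpha,D)$ and $(\alpha_0,D_0)$. If $\alpha_0\ge\kappa\alpha$ and $D_0\le\kappa^2D$ for some $\kappa\ge1$, then $\ell^*\le\kappa\ell_0^*$. Moreover, $\ell^*$ is continuous in $(\alpha,D)$ under uniform convergence of $D$.}

\smallskip\noindent\emph{Proof.} Divide both radicands in \eqref{psi} by $B^2$:
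\begin{align}
\frac{R}{B^2}&=\left[\frac{1+\alpha^2C^2U^2}{B}+\alpha SU^2\right]^2-U^2D,\label{n1}\\
\frac{c+p\sin^2\xi}{B^2}&=\left(1-\frac{\alpha S}{B}\right)^2-\frac{\alpha^2}{B^2}(1-C^2\sin^2\xi).\label{n2}
\end{align}
Given an admissible pair for the first ring, use the same $S$ and $B_0=B/\kappa$ for the second. Then \eqref{n1} becomes at least $\kappa^2$ times larger, and \eqref{n2} does not increase. Hence $\psi_0\le\psi$, and the new pair is admissible. If this choice gives $b_0<\sqrt{1+\alpha_0^2}$, use $b_0=\sqrt{1+\alpha_0^2}$ instead, which is admissible by Lemma~1. In either case $\ell_0\ge\alpha_0C^2+SB/\kappa\ge\ell/\kappa$.

By \eqref{n1} and \eqref{n2}, lowering $b$ slightly in an admissible pair makes $R>0$ on $[0,1]$ and strictly lowers $\psi$. Such a pair stays admissible under small changes of $(\alpha,D)$, so $\ell^*$ is lower semicontinuous. For convergent data, admissible pairs with $c\ge1$ lie in a compact set, and their limits are admissible by Fatou's lemma applied to \eqref{psi}. This gives upper semicontinuity. $\square$

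\medskip
There are two immediate consequences, both with $\kappa=1$. First, for a ring at radius $r$ the profile is $D(U)=N^2(r/U)$, which increases with $r$, while $\alpha$ does not. So $\ell^*$ does not increase outward. If $k\le2$ in the disk, $x$ does not increase either, and by \eqref{w} the red edge comes from the ISCO. This covers Kerr.

Second, take two Kerr ISCOs, the one labelled $0$ having the larger spin. Then
\[
D-D_0=U\left[2(u_0-u)-(\alpha_0^2-\alpha^2)U\right]\ge U(N^2-N_0^2)\ge0 ,
\]
so $\ell_0^*\ge\ell^*$. By \eqref{kerr} and \eqref{w}, the Kerr edge $w_{\rm K}$ is a positive, continuous, strictly decreasing function of the spin on $[0,1)$, and it tends to $0$. The line spin is thus unique when it exists. These properties of the Kerr edge are familiar from ray tracing~\cite{liedahl,gates2}. Analytic results on extremal shifts in Kerr can be found in Ref.~\cite{gates1}.

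\section{Testing the geometry with the two spin measurements}

Describe the deformation by
\begin{equation}
j=\frac{rm'}{m}\in[0,1),\qquad n=-\frac{d}{d\ln r}\ln\frac{j}{1-j}\quad(\text{for }j>0).
\end{equation}
For a small deformation $M-m\propto r^{-s}$, one has $n\approx s$. The definitions give
\begin{equation}\label{jk}
x^2=(1-j)u,\qquad -rm''=(n+1)(1-j)m',\qquad k=1+(n+1)j .
\end{equation}
Let $a_u$ and $a_y$ be the Kerr spins whose ISCO has, respectively, the same $u$ and the same $y$ as the ISCO of the given BH. Both follow algebraically from \eqref{kerr}, and neither depends on $i$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every BH in $\mathcal C$ and every $0\le i<\pi/2$, the two spins exist and satisfy}
\[
a_*\le a_{\rm c},\qquad a_*\le a_{\rm Fe}\le a_y .
\]
\emph{Evaluate $j$ and $n$ at $r_{\rm in}$. If $j=0$, the metric is Kerr for $r\ge r_{\rm in}$, and $a_{\rm c}=a_{\rm Fe}=a_*$. If $j>0$, then}
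\begin{align}
n>2\quad&\Longrightarrow\quad a_*<a_{\rm c}<a_u\le a_{\rm Fe},\label{steep}\\
n<\frac{1+j}{2-j}\quad&\Longrightarrow\quad a_{\rm Fe}\le a_y<a_{\rm c}.\label{shallow}
\end{align}

\medskip
We start with a remark on rings with $v\ge1/2$. On such a ring,
\[
\alpha+\tfrac12\sqrt{1-2u+\alpha^2}\le x\le\sqrt u .
\]
The left side increases with $\alpha$, so $u\ge1/6$. There is thus a Kerr ISCO with the same $u$. For it, both inequalities are equalities. Denoting its parameter by $\alpha_1$, we get
\begin{equation}\label{a1}
\alpha\le\alpha_1<u .
\end{equation}

\paragraph{Step 1: neither spin is below $a_*$.}
By \eqref{isco}, some ring at $r_1\ge r_{\rm in}$ has $v=1/2$. Put $\bar a=\alpha/u=a/m(r_1)\ge a_*$, and mark the Kerr ISCO of spin $\bar a$ with a bar. By \eqref{a1}, $\bar a<1$ and $\bar u\le u$, so $\bar\alpha\le\alpha$.

Let $f(z)=1-2z+\bar a^2z^2$. Both $f$ and $2\sqrt f+\bar az$ decrease on $[0,u]$, the latter because $(1-\bar a^2z)^2-\bar a^2f=1-\bar a^2>0$. Therefore
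\[
E(r_{\rm in})\le E(r_1)=\frac{2\sqrt{f(u)}+\bar au}{\sqrt3}\le\bar E .
\]
This gives $a_{\rm c}\ge a_*$, strictly if $v(r_{\rm in})>1/2$.

Next, $m\ge u$ outside the ring gives $D(U)\le f(uU)\le f(\bar uU)=\bar D(U)$. Thus $N\le\bar N$, and $\ell^*\ge\bar\ell^*$ by Lemma~2. At $v=1/2$,
\[
\frac1w=\frac{2}{\sqrt3}\left[\frac1N+\left(\frac\alpha N+\frac12\right)\ell\right].
\]
Hence $w_{\min}\le w_{\rm K}(\bar a)\le w_{\rm K}(a_*)$.

\paragraph{Step 2: the upper bound on the line spin.}
With $\alpha=x-\gamma vy$, the second identity in \eqref{ident} reads
\[
y^2+2\gamma vxy+x^2=1-2m'\le1 .
\]
At the ISCO, $\gamma v\ge1/\sqrt3$ and $x\ge\gamma vy$, so $y^2\le1/2$. Thus $a_y$ exists. Label its ISCO by $0$. It satisfies the same identity with $\gamma v=1/\sqrt3$ and $m'=0$, so $x(r_{\rm in})\le x_0$. It follows that $\alpha/x=1-\gamma vy/x\le\alpha_0/x_0$ at $r_{\rm in}$.

By the monotonicity found in Section~2, every ring of the disk has $y\ge y_0$ and $\alpha/x\le\alpha_0/x_0$. It also has $x\le x_0$, because
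\[
x^2(3-2\alpha/x)\le1-y^2\le1-y_0^2=x_0^2(3-2\alpha_0/x_0).
\]
Take $\kappa=x_0/x\ge1$, so that $\kappa\alpha\le\alpha_0$.

A concave function lies below its tangent. In the units of the ring, this gives $D\ge1-2m'-2x^2U+\alpha^2U^2$, with equality at $U=1$. Here $m'$ is the value on the ring. Subtracting $D_0=1-2x_0^2U+\alpha_0^2U^2$, the linear terms cancel:
\[
\kappa^2D-D_0\ge\kappa^2(1-2m')-1-(\alpha_0^2-\kappa^2\alpha^2)U^2 .
\]
The right side is smallest at $U=1$, where it equals
\[
\kappa^2N^2-N_0^2=\kappa^2y^2-y_0^2+(x_0-\kappa\alpha)^2-(x_0-\alpha_0)^2\ge0 .
\]
Lemma~2 now gives $x\ell^*\le x_0\ell_0^*$ on every ring. By \eqref{w}, $w_{\min}\ge w_{\rm K}(a_y)$. Together with Step~1 and the continuity of $w_{\rm K}$, this shows that $a_{\rm Fe}$ exists and lies in $[a_*,a_y]$.

\paragraph{Step 3: the two thresholds.}
At the ISCO, $4v^2=1+(n+1)j$ and $h^2=\gamma^2(1-j)u$. Inserting these in $E^2=1-2u+h^2$ gives
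\begin{align}
E^2-\left(1-\tfrac23u\right)&=\tfrac13\gamma^2uj\,(n-2),\label{t1}\\
1-E^2-2(E-y)^2&=\tfrac12\gamma^2uj\,[1+j-n(2-j)].\label{t2}
\end{align}
A Kerr ISCO has $y=E-\sqrt{(1-E^2)/2}$. If \eqref{t2} is positive, our $y$ exceeds this value, so $a_y<a_{\rm c}$. This is also true when $a_{\rm c}=1$, and \eqref{shallow} follows.

If $n>2$, Eq.~\eqref{t1} gives $E>E_1\equiv\sqrt{1-2u/3}$, that is, $a_{\rm c}<a_u$.

If $j=0$, (A2) forces $m=M$ for $r\ge r_{\rm in}$. By Lemma~1 the edge depends only on this region, so both spins equal $a_*$.

\paragraph{Step 4: $a_{\rm Fe}\ge a_u$ when $E\ge E_1$.}
Take any admissible pair $(S,b_1)$ with $c\ge1$ for the Kerr ISCO of spin $a_u$. We shall deform it into an admissible pair for the actual ISCO, without increasing $w$.

Keep the mass constant and equal to $u$. Let $\alpha$ decrease from $\alpha_1$ to its actual value, as \eqref{a1} permits. Then $N^2=1-2u+\alpha^2$ stays positive. Keep $S$ fixed, and determine $b(\alpha)$ by holding fixed
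\begin{equation}\label{I}
I=\frac{1+p+2uB^2}{c}
=\frac{(\alpha^{-2}+C^2)\beta^2+2u(1+\beta S)^2}{1-\beta^2},\qquad \beta=\frac\alpha b .
\end{equation}
Since $I>2u$, the first expression gives a quadratic for $b$ with exactly one positive root. This root is smooth in $\alpha$ and has $c>0$.

The second expression shows that $\beta$ decreases when $\alpha$ does. So do $p$, $p/c=C^2\beta^2/(1-\beta^2)$, and $B^2/c=(1+\beta S)^2/(1-\beta^2)$. Now
\[
\frac Rc=I-U^2-\frac pc(1-U^2)-\frac{2uB^2}{c}(1-U^3)-pU^4 .
\]
Thus $R/c$ grows along the deformation, while $1+(p/c)\sin^2\xi$ decreases. By \eqref{psi} the phase does not increase, and the pair stays admissible. Restoring the actual mass function $m\ge u$ at the end only increases $R$.

It remains to follow the redshift. For each $\alpha$, give the emitter the unique speed $v\in[1/2,1)$ with $\gamma(N+\alpha v)=E_1$. This auxiliary emitter need not be geodesic. Equation~\eqref{w} still holds with $x=\alpha+Nv$, and $h=\gamma x$ is constant because $E_1^2-h^2=1-2u$. Hence
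\begin{equation}\label{G}
\frac1w=\frac{\gamma+h\ell}{N}.
\end{equation}
Using $dN/d\alpha=\alpha/N$ and $d\gamma/d\alpha=-\gamma v/N$, we find
\begin{equation}\label{dG}
\frac{d}{d\alpha}\frac1w=-\frac{h}{N^3}\left[1+\alpha\ell-N^2\frac{d\ell}{d\alpha}\right].
\end{equation}
Differentiating \eqref{I} gives
\[
\frac{d\ell}{d\alpha}=1+\frac SZ\left[\alpha(1+C^2b^2)+2uBb\ell\right],\qquad
Z=b(1+p)+2u\alpha B\ell>0 .
\]
Define
\[
H=R(1)+N^2Q=1+\alpha^2-b^2S^2+2u\ell^2\ge0 .
\]
The bracket in \eqref{dG} then factorizes:
\begin{align*}
Z\left[1+\alpha\ell-N^2\frac{d\ell}{d\alpha}\right]
&=2uB\ell(2u\ell-bS)+2ub(1+p)\\
&\qquad+\alpha S(b^2S^2+2uC^2b^2-N^2)\\
&=(2uB-\alpha S)\,H .
\end{align*}
The last line uses $\ell(2u\ell-bS)=H-1-\alpha\ell$, $\alpha\ell=p+\alpha SB$, and $B^2=C^2b^2-p+\ell^2$.

Since $b_1\ge1$, we have $\beta\le\alpha_1<u$ throughout, so $2uB\ge2ub>\alpha S$. Therefore \eqref{dG} is non-positive, and $1/w$ does not decrease as $\alpha$ is lowered.

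Finally, the actual emitter has $E\ge E_1$ at the same $N$ and $\alpha$. Its speed is at least that of the auxiliary one, and \eqref{G} increases with $v$. Taking the supremum over the Kerr pairs and using Lemma~1, we obtain $w_{\min}\le w_{\rm K}(a_u)$. This proves \eqref{steep} and completes the proof of Theorem~1. $\square$

\medskip
As an application, take the mass functions~\cite{fw}
\begin{equation}
m=M\left(1+g^\nu/r^\nu\right)^{-\mu/\nu},\qquad g>0,\quad\mu>1,\quad\nu\ge2 .
\end{equation}
They include Bardeen, $(\mu,\nu)=(3,2)$, and Hayward, $(3,3)$. With $\zeta=g^\nu/(r^\nu+g^\nu)$,
\begin{equation}
j=\mu\zeta,\qquad n=\nu\,\frac{1-\zeta}{1-\mu\zeta}.
\end{equation}
At a non-extremal horizon $x^2>0$, so $j<1$ there and at all larger radii. Hence $n>2$, and (A2) follows from \eqref{jk}. Both $j$ and $n$ decrease outward, so in the disk $k\le k(r_{\rm in})<4$, which is (A3). Every non-extremal BH of this family therefore satisfies
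\begin{equation}\label{bardeen}
a_*<a_{\rm c}<a_{\rm Fe}\qquad\text{at every inclination.}
\end{equation}

\section{Discussion}

Why is the discrepancy small for Bardeen BHs? For them $n-2=4\zeta/(1-3\zeta)$, so they lie just above the upper threshold. By \eqref{t1}, the guaranteed gap $a_u-a_{\rm c}$ is only of order $g^4$.

For $a=0$ and small $g$, the whole discrepancy can be bounded. Here $j\simeq g^2/12M^2$, and \eqref{isco} and \eqref{jk} give $u=v^2/(1-j+2v^2)$. To first order, relative to Schwarzschild,
\[
\delta u=\frac{4j}9,\quad \delta\frac{M}{r_{\rm in}}=\frac{19j}{36},\quad
\delta\ln E=-\frac j6,\quad \delta\ln\dot t=\frac{7j}6,\quad \delta\ln\frac xy=2j .
\]
A Kerr ISCO with $u_0=1/6+\epsilon$ has spin $27\epsilon/\sqrt6$, and the last three variations are $-3\epsilon/8$, $9\epsilon/4$, and $9\epsilon/2$. Matching $E$ gives $\epsilon=4j/9$, or $a_{\rm c}\simeq g^2/(\sqrt6M^2)$. At $i=0$ the edge is $1/\dot t$, and matching it gives $a_{\rm Fe}\simeq7a_{\rm c}/6$.

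For general $i$, compare the two ISCOs at equal $(S,b)$ with $b\ge1$. The Kerr one has
\[
R_0\ge1-b^2U^2+(2u_0-\alpha_0^2)b^2U^3,\qquad c+p\sin^2\xi\le b^2 .
\]
So every admissible Bardeen pair is admissible for Kerr once $u_0-\alpha_0^2/2\ge M/r_{\rm in}$. This holds for $\epsilon=19j/36+O(j^2)$. At that value, both coefficients in $1/w=\dot t+(x/y)bS$ are larger for Kerr. Since $k<2$, the edge comes from the ISCO, and
\begin{equation}
0<a_{\rm Fe}-a_{\rm c}\le\frac{\sqrt6}{32}\frac{g^2}{M^2}+O\!\left(\frac{g^4}{M^4}\right),
\end{equation}
uniformly in $i$. At $g/M=0.7$ the leading term is about $0.04$. This is the scale of the difference, about $0.03$, found with full spectral fits in Ref.~\cite{bambi}.

Other mass functions behave quite differently.

\medskip\noindent\textbf{Theorem 2.}
\begin{itemize}
\item[(a)] \emph{For every inclination, every $a_{\rm K}\in(0,1)$, and every sufficiently small $j>0$, some BH in $\mathcal C$ with this $j$ at the ISCO has $a_{\rm c}=a_{\rm Fe}=a_{\rm K}$.}
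\item[(b)] \emph{There is $j_0>0$ such that, if $0<j<j_0$ and $(1+j)/(2-j)<n<2$, some BH in $\mathcal C$ with these values at the ISCO has $a_{\rm c}=a_{\rm Fe}$ at some inclination.}
\item[(c)] \emph{For every $\varepsilon>0$, some non-rotating BH in $\mathcal C$ has $a_{\rm c}<\varepsilon$ and $a_{\rm Fe}>1-\varepsilon$ at all inclinations.}
\end{itemize}
Part (b) shows that neither threshold in Theorem~1 can be improved for $j<j_0$.

\paragraph{Adding a horizon.}
Suppose that $m$ is given for $r\ge1$, with $v\ge1/2$ at $r=1$. Continuing it inward by its tangent line gives $\Delta=(1-2m')r^2-2x^2r+\alpha^2$, with all coefficients evaluated at $r=1$. The leading coefficient is positive by \eqref{ident}. Also $\Delta(1)>0$ and $\Delta'(1)>0$, and the reduced discriminant is
\[
x^4-\alpha^2(1-2m')=N^2\left[v^2(x+\alpha)^2-\alpha^2\right]>0 .
\]
So the larger root is simple and lies in $(0,1)$. It persists if $m''$ is first brought monotonically to zero in a thin layer below $r=1$. This yields a $C^2$ concave continuation satisfying (A1).

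\paragraph{A three-parameter family.}
For $0<j\le1/8$, $1/4\le n\le3$, and $0\le\sigma<1$, prescribe at $r=1$
\[
4v^2=1+(n+1)j,\quad \frac1{x^2}=\frac2{1-j}-\sigma^2+\frac{(1-\sigma)^2}{v^2},\quad
a=\sigma x,\quad u=\frac{x^2}{1-j}.
\]
These values give $N=(1-\sigma)x/v$, as required. With $q=(n+1)(1-j)\in(1,4]$, set
\[
m(r)=u+ju\int_1^r\rho^{-q}d\rho\qquad(r\ge1),
\]
and add a horizon as above. Then $rk'=-(k-1)(q+k-2)$, so $1<k\le3/2$ for $r\ge1$. At any zero of $k-4v^2$ in this range, \eqref{deriv} gives
\[
r(k-4v^2)'=\tfrac12k(4-k)-(k-1)(q+k-2)\ge\tfrac12k(4-k)-(k-1)(k+2)>0 .
\]
Hence $r=1$ is the ISCO, and the BH belongs to $\mathcal C$. As $k<2$, the red edge comes from $r=1$. By Lemma~2, both spins are continuous in $(j,n,\sigma)$.

\paragraph{Proof of (a).}
At $j=0$ the family reduces to Kerr, with $\sigma=4/3-\sqrt2E/(3\sqrt{1-E^2})$. Thus $\partial E/\partial\sigma\ne0$. For small $j$, the implicit function theorem gives a continuous $\sigma(n)$ on $[1/4,3]$ along which $a_{\rm c}=a_{\rm K}$. By Theorem~1, $a_{\rm Fe}-a_{\rm c}$ is negative at $n=1/4$ and positive at $n=3$. It therefore vanishes in between.

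\paragraph{Proof of (b).}
Fix $j$ and $n$, and vary $\sigma$. As $\sigma\to1$, we have $w_{\min}\le y\to0$, so $a_{\rm Fe}\to1$. By \eqref{t2}, the limit of $E^2$ exceeds $1/3$, so $a_{\rm c}$ tends to a value below $1$. At this end $a_{\rm Fe}>a_{\rm c}$, at any inclination.

At $\sigma=0$, the condition $R(1)\ge0$ gives $\ell\le1/N$, so $w_{\min}\ge y/(1+v)=E-h$. For $n<2$, Eqs.~\eqref{ident} and \eqref{t1} give $h<h_{\rm K}\equiv\sqrt{2(1-E^2)}$.

Now consider the Kerr ISCO with the same $E$, and its limiting pair $S=1$, $\ell=1/(N-\alpha)$. This pair has $R(1)=0$ and $w=E-h_{\rm K}$. For small $j$, its $c$ is close to the Schwarzschild value $3/2$, so we may assume $1<c<2$. Then
\[
R=(1-U)\left[1+U-(c-1)U^2\right]\ge\tfrac12(3-c)(1-U^2),
\]
and $\psi\le(\pi/2)\sqrt{2c/(3-c)}<\pi$. Lowering first $b$ and then $S$ slightly gives a pair that is admissible for $i$ close to $\pi/2$ and still has $w<E-h$.

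At such an inclination, $a_{\rm Fe}<a_{\rm c}$ for $\sigma=0$. Some intermediate $\sigma$ gives equality.

\paragraph{Proof of (c).}
Take $a=0$ and $M=1$. Let $m_0=1$ for $r\ge6$, and
\[
1-\frac{2m_0}{r}=\frac{8r^2}{9(r^2+12)}\qquad(r\le6).
\]
For $r\le6$ one finds $v^2=12/(r^2+12)$ and $E^2=8/9$, so $k=4v^2\in[1,4)$. Since $m_0'(6)=m_0''(6)=0$, the function $m_0$ is $C^2$, concave, and non-decreasing. Its inner orbits are all marginally stable, and $y=E(1-v^2)\to0$ as $r\to0$.

Fix a small $r_1$. To make the orbits strictly stable, set $m=m_0-\delta e^{-\omega r}$ for $r\ge r_1$. The sign of $k-4v^2$ is that of $N^2(x^2-rm'')-4x^4$. The perturbation changes this expression by
\[
\delta e^{-\omega r}\left[\omega^2rN^2+O(\omega)\right],
\]
uniformly on $r\ge r_1$. Choosing $\omega$ large and then $\delta$ small, we get $4v^2<k<4$ there, and (A2) still holds.

Now add a horizon below $r_1$. In the thin layer $k$ stays below $4$ and falls to $1<4v^2$, so the ISCO lies in the layer. As $\delta$ and the thickness of the layer tend to zero, $E(r_{\rm in})^2\to8/9$, so $a_{\rm c}\to0$.

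On the other hand, $w_{\min}\le y(r_{\rm in})$ is as small as we wish if $r_1$ is small. The bound on $B$ in Section~3 keeps $w_{\rm K}(1-\varepsilon)$ away from zero uniformly in $i$. This proves (c). $\square$

\medskip
The scope of these results should be kept in mind. They are exact for the efficiency and the red edge of a thin disk that ends at the ISCO. A fit to real spectra also weighs other features. The efficiency approximates a continuum fit best at low spin and low inclination~\cite{kong}, and a faint red tail can be lost in noise. I do not claim that every $\chi^2$ fit obeys \eqref{bardeen}, or that the gap is measurable today. Extremal BHs, Bardeen metrics with $g^2<0$, and the Johannsen--Psaltis metric are outside $\mathcal C$.

\section{Summary and conclusions}

Earlier comparisons of the two spin measurements were numerical and concerned individual metrics. For the spins defined by the efficiency and the red edge, I have made the comparison exactly, in a class with a free mass function and at all inclinations.

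Neither spin is ever below the true one. If the metric differs from Kerr outside the ISCO, the two can agree only when
\[
\frac{1+j}{2-j}\le n\le2
\]
at the ISCO. Above this window the line gives the higher spin, and below it the continuum does. For small deformations, every point inside the window is realized by a non-Kerr BH with equal spins.

Exact agreement thus rules out all non-extremal Bardeen and Hayward BHs with $g>0$, but it does not establish the Kerr metric. Nor does a mass function by itself make the two spins close, since their difference can approach $1$. The Bardeen metric is special in that its deformation falls off as $r^{-2}$, which puts it at the boundary of the window.

\end{document}
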